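\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Linear ramps across the BEC-BCS crossover: exact solution at any speed and a single-ramp measurement of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the time-dependent Bogoliubov-de Gennes equations for a uniform three-dimensional Fermi superfluid whose inverse scattering length $1/a$ varies linearly in time. The initial state, the initial coupling, and the speed and direction of the ramp are arbitrary. The nonlinear dynamics is encoded in one linear $2\times2$ differential equation in the energy variable, whose coefficients depend only on the initial state. From it we obtain the order parameter at all times, the final momentum distribution of the unpaired atoms, and the condensate fraction after a ramp to the BEC limit. The last is $(3\nu/8)\ln(1+s^2)$, where $\nu$ is the dimensionless speed and $s$ is a scattering amplitude of the linear equation. For fast ramps we determine how accurately this fraction records the instantaneous order parameter. For slow ramps we find closed formulas from which the equilibrium gap can be extracted with a single ramp, without any abrupt change of $a$.
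\end{abstract}

\maketitle

\section{Introduction}

More than fifty years ago Volkov and Kogan showed that the order parameter $\Delta$ of a perturbed Fermi superfluid oscillates at twice the gap $\Delta_{\rm gap}$ in the fermionic spectrum~\cite{volkov}. Scott, Dalfovo, Pitaevskii and Stringari proposed to measure the gap of an atomic gas by exciting this ``Higgs'' mode through the scattering length $a$~\cite{scott}. They integrated the Bogoliubov-de Gennes (BdG) equations numerically for linear ramps and for modulations of $1/a$. Both of their protocols end with a ramp to the Bose-Einstein condensate (BEC) regime, where the condensate fraction is recorded~\cite{regal}. The first protocol rests on their numerical observation that the outcome of an abrupt ramp depends on the earlier dynamics only through the instantaneous $|\Delta|$. The mode has since been seen in experiments~\cite{behrle,dyke,breyer}, and the steady states that follow a sudden jump of $a$ have been derived from the integrability of the Bardeen-Cooper-Schrieffer (BCS) dynamics~\cite{yake,ydgf}.

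Less is known about ramps of finite speed. Altman and Vishwanath estimated the molecular yield by splitting the ramp into a sudden and an adiabatic stage~\cite{altman}. Barankov and Levitov solved the linear two-body problem by turning it into a scalar differential equation in frequency~\cite{barankov}; see also Ref.~\cite{maty}. These theories need a ramp that is fast on the Fermi scale, since they omit Pauli blocking during the ramp. The nonlinear equations have been integrated numerically~\cite{scott,chiofalo}. Separately, the BCS Hamiltonian is known to be integrable when its inverse coupling is linear in time~\cite{sinitsyn,yuz}. Zabalo \emph{et al.} obtained its late-time quantum and mean-field states for a finite band, with the coupling ramped from infinity to zero and the system starting in the ground state~\cite{zabalo}; see also Refs.~\cite{li,barik,kattel}. Isomonodromy has also given connection formulas for Painlev\'e-II models of the passage through a transition~\cite{itin,painleve}. These explicit results connect two asymptotic regimes. An experimental ramp instead starts at a finite coupling, from a correlated and possibly oscillating superfluid.

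The aim of this paper is to solve that problem within BdG theory. For any uniform initial state and any ramp speed we find the final momentum distribution, Eq.~(\ref{eq:ninf}), the final condensate fraction, Eq.~(\ref{eq:f}), and $\Delta(t)$ throughout the ramp, Eq.~(\ref{eq:det}). The method may be viewed as the nonlinear completion of Ref.~\cite{barankov}. The essential new step is a bound on the Lax matrix that follows from number conservation alone. It holds uniformly in time, so no ansatz for the late-time state is needed.

Section~\ref{sec:method} introduces the model and the linear problem. In sections~\ref{sec:final} and~\ref{sec:delta} we derive the exact results. In sections~\ref{sec:slow} and~\ref{sec:fast} we evaluate them asymptotically for slow and fast ramps. Section~\ref{sec:exp} applies them to the measurement of the gap, and section~\ref{sec:conc} contains our conclusions.

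\section{System and methodology}
\label{sec:method}

We treat a uniform, spin-balanced gas in units $\hbar=E_f=k_f=1$, where $E_f$ and $k_f$ are the Fermi energy and wave number. The ramp is
\begin{equation}
\alpha(t)\equiv\frac{1}{k_fa(t)}=\alpha_0+\nu t,\qquad t\ge0,\quad \nu\ne0 .
\end{equation}
For the level $\epsilon=k^2$, with Bogoliubov amplitudes $u$ and $v$, let $n=|v|^2$ and $F=uv^*$. Absorbing the chemical potential into the phase of $\Delta$, the BdG equations read $i\partial_tS=[H(\epsilon),S]$, where
\begin{equation}
S=\begin{pmatrix}1-2n&2F\\2F^*&2n-1\end{pmatrix},\quad
H(z)=\begin{pmatrix}z&\Delta\\ \Delta^*&-z\end{pmatrix}.
\end{equation}
We only require $\|S\|\le1$, so thermal states are included. The regularised gap equation states that
\begin{equation}
Q_\Lambda\equiv\frac2\pi\int_0^\Lambda\!\sqrt\epsilon\,F\,d\epsilon+\Big(\alpha-\frac{2\sqrt\Lambda}{\pi}\Big)\Delta\to0
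\label{eq:gap}
\end{equation}
as the cut-off $\Lambda\to\infty$. As is customary, we take the existence of the evolution for granted. Our results apply to every solution for which $\Delta(t)$ is continuous and $\int|Q_\Lambda|dt\to0$ on bounded time intervals. Because $\partial_tn=2\,{\rm Im}(\Delta^*F)$, such a solution conserves the density,
\begin{equation}
\frac32\int_0^\infty\!\sqrt\epsilon\,n\,d\epsilon=1 .
\label{eq:number}
\end{equation}

For complex $z$ off the positive real axis we choose ${\rm Im}\sqrt z>0$. The Lax matrix~\cite{yake,ydgf} for the contact interaction is
\begin{align}
L(z,t)&=(\alpha+i\sqrt z)\,\sigma_z+K(z,t),\nonumber\\
K(z,t)&=\frac1\pi\int_0^\infty\!\sqrt\epsilon\,\frac{S(\epsilon,t)-\sigma_z}{\epsilon-z}\,d\epsilon .
\label{eq:L}
\end{align}
We have $\|S-\sigma_z\|^2=4n^2+4|F|^2\le4n$ and $\int_0^\infty\sqrt\epsilon\,|\epsilon-z|^{-2}d\epsilon=\pi/(2\,{\rm Im}\sqrt z)$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:number}) therefore give, at all times,
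\begin{equation}
\|K(z,t)\|\le({\rm Im}\sqrt z)^{-1/2}.
\label{eq:bound}
\end{equation}

The matrix $L$ is the limit of
\[
L_\Lambda=\Big(\alpha-\frac{2\sqrt\Lambda}{\pi}\Big)\sigma_z+\frac1\pi\int_0^\Lambda\frac{\sqrt\epsilon\,S}{\epsilon-z}\,d\epsilon .
\]
Using $H(\epsilon)=H(z)+(\epsilon-z)\sigma_z$, one finds that $i\partial_tL_\Lambda-[H(z),L_\Lambda]-i\nu\sigma_z$ is off-diagonal, with entries $2Q_\Lambda$ and $-2Q_\Lambda^*$. Hence
\begin{equation}
i\partial_tL=[H(z),L]+i\nu\sigma_z .
\label{eq:lax}
\end{equation}
Since $\sigma_z=\partial_zH$, this is the compatibility condition for
\begin{equation}
i\nu\,\partial_z\psi=L\psi,\qquad i\,\partial_t\psi=H(z)\psi .
\label{eq:pair}
\end{equation}
For finitely many levels such a pair is a standard isomonodromic system~\cite{jmms}, the classical counterpart~\cite{reshetikhin} of the structure used in Ref.~\cite{yuz}. The ratio $w=\psi_1/\psi_2$ satisfies
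\begin{equation}
i\nu\,\partial_zw=2L_{11}w+L_{12}-L_{21}w^2 .
\label{eq:ric}
\end{equation}
Along a straight line $z=z_0+re^{i\theta}$ this implies
\begin{align}
&\big|\,\partial_r|w|-\Gamma|w|\,\big|\le\|K\|\,(1+|w|^2)/|\nu|,\nonumber\\
&\Gamma=\frac2\nu\left[\alpha\sin\theta+{\rm Re}\big(\sqrt z\,e^{i\theta}\big)\right].
\label{eq:line}
\end{align}

We now select one solution. By a \emph{ray} we mean a half-line with ${\rm Im}\,z_0\ge0$ and direction $\theta=\pi/6$ if $\nu>0$, or $\theta=2\pi/3$ if $\nu<0$. Far along a ray, $\Gamma$ is positive and grows like $\sqrt r$, while $K\to0$. The $z$ equation is then diagonally dominant, and has a unique decaying solution up to a factor~\cite{coppel}. It decays as $\exp(-cr^{3/2})$; here and below $c$ and $C$ denote positive constants. The same solution decays on all rays, because passing between two of them changes its norm by at most a factor $\exp(C\sqrt r)$. Let $\psi(z,0)$ be this solution at $t=0$, and let $w_0(z)$ be its ratio. \emph{All our results are expressed through $w_0$, which is computed from the initial state alone.}

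Let $T(z,t)$ solve $i\partial_tT=HT$ with $T(z,0)=1$, and put $\psi(z,t)=T\psi(z,0)$. By Eq.~(\ref{eq:lax}), the vector $i\nu\partial_z\psi-L\psi$ obeys the $t$ equation in~(\ref{eq:pair}). It vanishes initially, and so at all times. Moreover $\|T\|\le e^{t|{\rm Im}z|}$, so $\psi(z,t)$ is the decaying solution at time $t$. The bound~(\ref{eq:bound}) is integrable along a ray starting on the positive axis, and we define $\psi$ there by continuity.

If $|w|\ge1$ at a distant point of a ray, Eq.~(\ref{eq:line}) keeps it so further out, and $\psi_1$ grows. Our solution therefore has $|w|<1$ far out. Integrating Eq.~(\ref{eq:line}) inwards gives
\begin{equation}
|w(r)|\le\frac2{|\nu|}\int_r^\infty\!\|K\|\,e^{-\int_r^{r'}\Gamma}\,dr',
\label{eq:ray}
\end{equation}
as long as the right-hand side stays below one.

We call the initial state \emph{regular} if $S(\epsilon,0)$ is smooth and $K(z,0)=O(|z|^{-1/2})$ up to the real axis. For such a state Eq.~(\ref{eq:ray}) shows that $w_0$ is found by integrating Eq.~(\ref{eq:ric}) along the upper side of the real axis, from $w_0(+\infty)=0$ if $\nu>0$ and from $w_0(-\infty)=0$ if $\nu<0$.

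The main example is the ground state, with order parameter $\Delta_0$, chemical potential $\mu$ and quasiparticle energy $E=\sqrt{(\epsilon-\mu)^2+\Delta_0^2}$. Inserting $S=[(\epsilon-\mu)\sigma_z+\Delta_0\sigma_x]/E$ and using Eq.~(\ref{eq:gap}), we obtain $L=G(z)[(z-\mu)\sigma_z+\Delta_0\sigma_x]$ and
\begin{align}
i\nu\,w_0'&=G(z)\left[2(z-\mu)w_0+\Delta_0(1-w_0^2)\right],\nonumber\\
G(z)&=\frac1\pi\int_0^\infty\frac{\sqrt\epsilon\,d\epsilon}{E(\epsilon)\,(\epsilon-z)} .
\label{eq:gs}
\end{align}

\section{Results and discussion}

\subsection{The state at the end of the ramp}
\label{sec:final}

We first show that, for either sign of $\nu$ and every $\epsilon>0$, the occupation $n(\epsilon,t)$ tends to
\begin{equation}
n_\infty(\epsilon)=\frac{n_0+(1-n_0)|w_0|^2+2\,{\rm Re}(F_0w_0^*)}{1+|w_0|^2},
\label{eq:ninf}
\end{equation}
where $n_0(\epsilon)$ and $F_0(\epsilon)$ are the initial values. For real $\epsilon$ the matrix $T$ is unitary and $S(t)=TS(0)T^\dagger$. The quantity $\psi^\dagger S\psi/\psi^\dagger\psi$ is therefore conserved, and at $t=0$ it equals $2n_\infty-1$. Now take a ray starting at a real point $x\neq0$. At late times $\Gamma\ge ct$ on the whole ray, and Eq.~(\ref{eq:bound}) gives $\|K\|\le C(1+r^{-1/2})$. By Eq.~(\ref{eq:ray}),
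\begin{equation}
w(x,t)=O(t^{-1/2}).
\label{eq:wsmall}
\end{equation}
The conserved quantity thus also equals $2n(\epsilon,t)-1+O(t^{-1/2})$, which proves Eq.~(\ref{eq:ninf}).

For $\nu>0$ some atoms are bound into molecules, whose momentum spread grows without limit, so $n_\infty$ describes the unpaired atoms. The normalised molecular wave function is $\sqrt{2\alpha/\pi}/(\epsilon+\alpha^2)$. Projecting $F$ on it gives the fraction of all atoms that are in condensed molecules,
\begin{equation}
f(t)=\frac{3\alpha}{\pi}\left|\int_0^\infty\frac{\sqrt\epsilon\,F\,d\epsilon}{\epsilon+\alpha^2}\right|^2
=\frac{3\pi\alpha}{4}\,|K_{12}(-\alpha^2)|^2 .
\label{eq:fdef}
\end{equation}
Our second result is that $f(t)$ converges to
\begin{equation}
f=\frac{3\nu}{8}\ln(1+s^2),\qquad s=\lim_{x\to-\infty}|w_0(x)| .
\label{eq:f}
\end{equation}

To prove this we follow $\psi$ along the negative axis, $z=-p^2$ with $p\ge1$. There $L=(\alpha-p)\sigma_z+K$ is Hermitian, so the $z$ equation describes a spin precessing in a field, with $z$ playing the role of time. Equation~(\ref{eq:bound}) and Cauchy's estimate give $\|K\|\le p^{-1/2}$ and $\|\partial_pK\|\le Cp^{-3/2}$. Away from the level crossing at $p=\alpha$, the direction $\mathbf e$ of the field therefore obeys
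\begin{equation}
|\partial_p\mathbf e|\le C\left[\frac{p^{-3/2}}{|p-\alpha|}+\frac{p^{-1/2}}{(p-\alpha)^2}\right].
\label{eq:turn}
\end{equation}
The projection of the unit spin on $\mathbf e$ changes by at most $\int|\partial_p\mathbf e|\,dp$. This integral converges at large $p$, so $P=\lim_{x\to-\infty}(1+|w|^2)^{-1}$ exists. It does not depend on $t$, because $T(x,t)$ becomes diagonal as $x\to-\infty$ by the Riemann-Lebesgue lemma. Thus $P=1/(1+s^2)$.

We now evaluate $P$ at late times. At $p=1$ the spinor is along $(0,1)^T$, by Eq.~(\ref{eq:wsmall}). Outside the window $|p-\alpha|\le Y/\sqrt\alpha$, the integral of Eq.~(\ref{eq:turn}) is $O(1/Y+1/\alpha)$. Inside the window we set $p=\alpha-y/\sqrt\alpha$ and find
\begin{equation}
i\nu\,\partial_y\psi=2\left[y\sigma_z+\sqrt\alpha\,K(-\alpha^2)+o(1)\right]\psi .
\end{equation}
This is the Landau-Zener problem, with a coupling that stays bounded by Eq.~(\ref{eq:bound}). The diagonal part of $K$ only shifts the crossing. The probability of remaining in the state $(0,1)^T$ is $\exp(-2\pi\alpha|K_{12}|^2/\nu)$~\cite{zener}. Letting $t\to\infty$ and then $Y\to\infty$, we obtain
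\begin{equation}
e^{-8f(t)/3\nu}\to P .
\label{eq:lz}
\end{equation}
This is Eq.~(\ref{eq:f}). Since $f(t)\le1$, it also shows that $s$ is finite.

For a regular state the two results account for all the atoms:
\begin{equation}
f+\frac32\int_0^\infty\!\sqrt\epsilon\,n_\infty\,d\epsilon=1 .
\label{eq:sum}
\end{equation}
This follows by comparing two paths from $-X$ to $X$ at $t=0$. On the real axis, $L-L^\dagger$ equals $2i\sqrt x\,S$ for $x>0$ and vanishes for $x<0$. Hence
\begin{equation}
\ln\frac{|\psi(X)|^2}{|\psi(-X)|^2}=\frac2\nu\int_0^X\!\sqrt x\,(2n_\infty-1)\,dx .
\label{eq:path1}
\end{equation}
On the upper semicircle we use $(\ln\psi_2)'=(i/\nu)(L_{11}-L_{21}w_0)$. To estimate $w_0$, fix a large $X_0$. For ${\rm Re}\,z\ge-X_0$ we use Eq.~(\ref{eq:ray}). For ${\rm Re}\,z<-X_0$ we integrate Eq.~(\ref{eq:line}) vertically upwards from the real axis. On these lines $\Gamma\le-c|z|^{1/2}$ and $K$ is small, so $|w_0|$ never exceeds $s+1$. Together these give $|w_0|\le C(X^{-1}+e^{-c\sqrt X\,{\rm Im}z})$ on the semicircle, and the integral of $L_{21}w_0$ tends to zero. Moving the integral of $L_{11}$ to the real axis, we get
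\begin{equation}
\ln\frac{|\psi_2(X)|^2}{|\psi_2(-X)|^2}=\frac2\nu\int_0^X\!\sqrt x\,(2n_0-1)\,dx+o(1).
\label{eq:path2}
\end{equation}
The difference of Eqs.~(\ref{eq:path1}) and (\ref{eq:path2}) gives $\ln(1+s^2)=(4/\nu)\int\sqrt x\,(n_0-n_\infty)dx$, which is Eq.~(\ref{eq:sum}). This argument makes no use of the Landau-Zener formula, so it also checks the coefficient in Eq.~(\ref{eq:f}).

As a further check, consider the dissociation of a pure molecular condensate, with $\nu<0$ and $\alpha_0\to\infty$. Starting from $w_0(-\infty)=0$, the level crossing produces $1+|w_0|^2=e^{8/3|\nu|}$, as in Eq.~(\ref{eq:lz}). At finite energies $K$, $n_0$ and $F_0$ vanish in this limit. Equations~(\ref{eq:ric}) and (\ref{eq:ninf}) then give
\begin{equation}
n_\infty=\left[1+\frac{e^{8k^3/3|\nu|}}{e^{8/3|\nu|}-1}\right]^{-1}.
\end{equation}
This is a Fermi function of the number of levels below $k$, the form found for a finite band in Refs.~\cite{li,zabalo}. That solution is thus one limiting case of Eq.~(\ref{eq:ninf}).

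\subsection{The order parameter during the ramp}
\label{sec:delta}

At each fixed $t$, the function $w(z,t)$ is bounded, and hence analytic, in some half-plane ${\rm Im}\,z\ge M$. To see this, note that Eq.~(\ref{eq:bound}) gives $\|K\|\le(2/M)^{1/2}|z|^{1/4}$ there. For large $M$ we also have $\Gamma\ge c|z|^{1/2}$ on the rays, everywhere if $\nu<0$ and for ${\rm Re}\,z\ge-X_0$ if $\nu>0$. Equation~(\ref{eq:ray}) then gives $|w|<1$. In the remaining region the vertical lines used above give $|w|\le s+1$, for which Eq.~(\ref{eq:bound}) suffices.

We may therefore define $A(\tau)$, at first as a distribution, and a convolution operator $V_t$ on $L^2(0,t)$ by
\begin{align}
w_0(z)&=\int_0^\infty\!A(\tau)\,e^{2iz\tau}d\tau,\nonumber\\
(V_tg)(\tau)&=\int_0^\tau\!A(\tau-\tau')\,g(\tau')\,d\tau' .
\end{align}
Our third result is that $A$ is continuous for $\tau\ge0$, and that for all $t>0$
\begin{align}
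\Delta(t)&=-i\left[(1+V_tV_t^\dagger)^{-1}A\right](t),\nonumber\\
|\Delta(t)|^2&=\frac{d^2}{dt^2}\ln\det(1+V_tV_t^\dagger).
\label{eq:det}
\end{align}
The inverse always exists, since $V_tV_t^\dagger\ge0$.

In the language of spectral theory, we have identified $w_0$ as the Weyl function of the $t$ equation in~(\ref{eq:pair}). Recovering a potential from its Weyl function is a known procedure~\cite{sakhnovich,simon}, of which we give a short version. The matrix $U=e^{izt}T$ has the form
\begin{equation}
U=\begin{pmatrix}1&0\\0&e^{2izt}\end{pmatrix}
+\int_0^t\begin{pmatrix}\beta&\gamma\\-\gamma^\sharp&\beta^\sharp\end{pmatrix}e^{2iz\tau}d\tau ,
\end{equation}
where $g^\sharp(\tau)=g^*(t-\tau)$. The second row follows from the first through $T_{22}(z)=T_{11}(z^*)^*$ and $T_{21}(z)=-T_{12}(z^*)^*$. The equation for $T$ becomes
\begin{align*}
\beta(\tau,t)&=i\int_\tau^t\!\Delta(t')\,\gamma^*(t'-\tau,t')\,dt',\\
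\gamma(\tau,t)&=-i\Delta(\tau)-i\int_\tau^t\!\Delta(t')\,\beta^*(t'-\tau,t')\,dt'.
\end{align*}
These Volterra equations have continuous solutions, with
\begin{equation}
\gamma(t,t)=-i\Delta(t),\qquad\beta(0,t)=-\int_0^t|\Delta|^2dt' .
\label{eq:ends}
\end{equation}

Since $\psi(t)=T\psi(0)$ and $\det U=e^{2izt}$,
\begin{equation}
U\begin{pmatrix}w_0\\1\end{pmatrix}=\frac{e^{2izt}}{U_{11}-U_{21}w}\begin{pmatrix}w\\1\end{pmatrix},
\end{equation}
with $w=w(z,t)$. The denominator tends uniformly to one as ${\rm Im}\,z\to\infty$, so the right-hand side is $O(e^{-2t\,{\rm Im}z})$ in a half-plane. By the Paley-Wiener theorem, its inverse transform vanishes for $\tau<t$. The two components give
\begin{equation}
A+V_t\beta+\gamma=0,\qquad\beta^\sharp=V_t\gamma^\sharp .
\end{equation}
Read as a Volterra equation for $A$, the first shows that $A$ is continuous. The second is equivalent to $\beta=V_t^\dagger\gamma$, because $(V_tg^\sharp)^\sharp=V_t^\dagger g$. Thus $(1+V_tV_t^\dagger)\gamma=-A$. Equation~(\ref{eq:ends}) now gives the first line of Eq.~(\ref{eq:det}), and also
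\begin{equation}
\int_0^t|\Delta|^2dt'=\langle A,(1+V_tV_t^\dagger)^{-1}A\rangle .
\label{eq:int}
\end{equation}
The kernel of $V_tV_t^\dagger$ does not depend on $t$. The derivative of $\ln\det(1+V_tV_t^\dagger)$ is therefore the kernel of $V_t(1+V_t^\dagger V_t)^{-1}V_t^\dagger$ at the point $(t,t)$. This is $\langle A^\sharp,(1+V_t^\dagger V_t)^{-1}A^\sharp\rangle$, which equals Eq.~(\ref{eq:int}). The second line of Eq.~(\ref{eq:det}) follows.

A ramp that stops at $t=t_1$ and $\alpha=\alpha_1$, as in Ref.~\cite{scott}, is described by the same formulas up to $t_1$. The kernels $\beta$ and $\gamma$ then give $T$, and so the complete state at $t_1$. For the later evolution we quote the rule of Ref.~\cite{ydgf}: if $\det L$ has a single pair of isolated complex zeros $\mu_\infty\pm i\Delta_\infty$, then $|\Delta|\to\Delta_\infty$. For large $\alpha_1$ the zeros lie near $-\alpha_1^2$, where $\det L\approx-(\alpha_1-p+K_{11})^2-|K_{12}|^2$. Hence $\Delta_\infty\approx2\alpha_1|K_{12}|$. The equilibrium value obeys $\Delta_{\rm eq}^2\approx16\alpha_1/3\pi$, so Eq.~(\ref{eq:fdef}) gives
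\begin{equation}
(\Delta_\infty/\Delta_{\rm eq})^2\to f\qquad(\alpha_1\to\infty).
\end{equation}
Equation~(\ref{eq:f}) therefore fixes the BEC limit of the signal simulated in Ref.~\cite{scott}.

\subsection{Slow ramps}
\label{sec:slow}

In this section and the next we take $\nu>0$ and expand the exact results asymptotically. We start from the ground state and let $\nu\to0$. On the positive axis put $\psi=e^{-i\vartheta\sigma_y/2}\chi$, with $\sin\vartheta=\Delta_0/E$ and $\cos\vartheta=(\epsilon-\mu)/E$. Then
\begin{equation}
i\nu\chi'=\left[GE\,\sigma_z+\frac{\nu\Delta_0}{2E^2}\,\sigma_y\right]\chi ,
\end{equation}
and Eq.~(\ref{eq:ninf}) becomes $n_\infty=|\chi_1|^2/|\chi|^2$. Because ${\rm Im}(GE)=\sqrt\epsilon>0$, the eigenvector near $(0,1)^T$ is attracting as we integrate from $+\infty$. To leading order,
\begin{equation}
n_\infty(\epsilon)\approx\frac{\nu^2\Delta_0^2}{16\,E^6\,|G(\epsilon+i0)|^2},
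\label{eq:slow}
\end{equation}
throughout the crossover. By Eq.~(\ref{eq:sum}), $1-f\propto\nu^2$.

In the BCS regime $\mu\approx1$. Near the Fermi surface we write $\xi=\epsilon-\mu$ and have $GE\approx i-(2/\pi)\,{\rm arsinh}(\xi/\Delta_0)$. For $\nu\ll\Delta_0$, Eq.~(\ref{eq:slow}) is then a peak whose width is set by the gap:
\begin{equation}
n_\infty\approx\frac{\nu^2\Delta_0^2}{16(\xi^2+\Delta_0^2)^2\left[1+\frac{4}{\pi^2}{\rm arsinh}^2(\xi/\Delta_0)\right]} .
\label{eq:peak}
\end{equation}

The regime $\Delta_0\ll\nu\ll1$ can also be treated. Wherever $L_{21}w^2$ is negligible, Eq.~(\ref{eq:ric}) gives
\begin{equation}
w_0=-h-e^{\phi}\!\int_z^\infty\!h'e^{-\phi}dz',\quad
h=\frac{L_{12}}{2L_{11}},\quad\phi'=\frac{2L_{11}}{i\nu}.
\label{eq:lin}
\end{equation}
We pass above the Fermi surface on a path with $|\xi|\gg\Delta_0$, where $h=\Delta_0/2\xi$ and $L_{11}\approx-(2/\pi)\ln(2\xi/i\Delta_0)$. Setting $\xi=i\pi\nu y/4$ and $\ell=\ln(\pi\nu/2\Delta_0)$, we have $\phi=-y(\ell-1+\ln y)$. Once the Fermi surface is passed, the integral in Eq.~(\ref{eq:lin}) has modulus $w_*=4j\Delta_0/\nu\ll1$, where
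\begin{equation}
j=\int_{c-i\infty}^{c+i\infty}\frac{dy}{2\pi i}\,y^{y-2}e^{(\ell-1)y}\approx\ell-\ln\ell-1-\gamma_E .
\end{equation}
Here $\gamma_E$ is Euler's constant, and the last form follows from $y^y\approx1+y\ln y$ at large $\ell$. Inside the Fermi sea ${\rm Im}\,L_{11}=-\sqrt\epsilon$, so this small amplitude is amplified:
\begin{equation}
|w_0|^2\approx w_*^2\exp\left[8(1-\epsilon^{3/2})/3\nu\right].
\end{equation}
Equation~(\ref{eq:ninf}) gives $n_\infty\approx1/(1+|w_0|^2)$ for $\epsilon<1$ and $n_\infty\approx0$ for $\epsilon>1$. The neglected term matters only when $|w_0|\sim|\xi|/\Delta_0\gg1$. By then $n_\infty$ is already negligible, and it remains so because $\chi$ follows the attracting eigenvector. Equation~(\ref{eq:sum}) now yields
\begin{equation}
f\approx\frac{3\nu}{8}\ln\left[1+\Big(\frac{4j\Delta_0}{\nu}\Big)^2e^{8/3\nu}\right].
\label{eq:weak}
\end{equation}
This covers the whole range from negligible to almost complete conversion.

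\subsection{Fast ramps}
\label{sec:fast}

For $\nu\to\infty$ the relevant energies are $z\sim\nu^{2/3}$. There $w_0=O(\nu^{-2/3})$, so Eq.~(\ref{eq:lin}) applies. Suppose that before the ramp the gas evolves smoothly at fixed $\alpha_0$, not necessarily in equilibrium. Equation~(\ref{eq:lax}) with $\nu=0$ gives $i\partial_tL_{12}=2zL_{12}-2\Delta L_{11}$, and iterating at large $z$,
\begin{equation}
h=\frac{\Delta}{2z}+\frac{i\dot\Delta}{4z^2}+\dots,
\end{equation}
where $\Delta$ and $\dot\Delta$ are taken just before the ramp. Up to a constant, $\phi=(4z^{3/2}/3-2i\alpha_0z)/\nu+O(1/\nu)$. Expanding Eq.~(\ref{eq:lin}) with $z=\nu^{2/3}\zeta$ gives
\begin{equation}
s\approx\frac{|\Delta|}{2\nu^{2/3}}\left|I_2+\frac{2i\alpha_0I_1}{\nu^{1/3}}+\frac{i(\dot\Delta/\Delta)I_3-2\alpha_0^2I_0}{\nu^{2/3}}\right| .
\end{equation}
Here $I_m=\int\zeta^{-m}\exp(-4\zeta^{3/2}/3)\,d\zeta$. The contour passes above the origin, and its left end may be rotated to $\arg\zeta=4\pi/3$. Hankel's formula for the gamma function gives
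\begin{equation}
I_m=-\frac{4\pi i}{3}\,\frac{(3/4)^be^{i\pi b}}{\Gamma(1-b)},\qquad b=\frac23(1-m).
\end{equation}
Inserting this into Eq.~(\ref{eq:f}), we find
\begin{align}
f={}&\frac{C_0|\Delta|^2}{\nu^{1/3}}\bigg[1-\frac{2.58\,\alpha_0}{\nu^{1/3}}+\frac{2.68\,\alpha_0^2}{\nu^{2/3}}\nonumber\\
&+\frac{1.59\,\partial_t\ln|\Delta|+0.92\,\partial_t\arg\Delta}{\nu^{2/3}}+O(\nu^{-1})\bigg],
\label{eq:fast}
\end{align}
with $C_0=(\pi^2/6)(4/3)^{4/3}/\Gamma(5/3)^2\approx2.96$. The leading term reproduces the $|\Delta|^2\nu^{-1/3}$ law of Refs.~\cite{altman,barankov}.

\subsection{Experimental protocols}
\label{sec:exp}

\subsubsection{Time-resolved protocol}

In protocol A of Ref.~\cite{scott}, one ramp excites the Higgs mode, and a second converts $|\Delta|$ into a condensate fraction after a variable delay. Equation~(\ref{eq:f}) gives this signal for a second ramp of any speed, provided that it continues far into the BEC regime.

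For such ramps, Eq.~(\ref{eq:fast}) explains the absence of memory seen in the simulations and shows where it fails. In the first two orders the signal depends on the state only through $|\Delta|$. Memory enters at relative order $\nu^{-2/3}$, in two ways. The amplitude term means that $|\Delta|$ is sampled with a delay of $0.80\,\nu^{-2/3}\hbar/E_f$, which does not alter the measured frequency. The phase term adds a dependence on the instantaneous chemical potential $-\tfrac12\partial_t\arg\Delta$.

\subsubsection{Single-ramp protocol}

Protocol A needs abrupt ramps, and it measures a gap that the first ramp has already reduced. Protocol B of Ref.~\cite{scott} needs a scan of the modulation frequency. Our solution suggests a third option. The gas is prepared in its ground state and ramped once to the BEC regime, and one records either $f$ or the momentum distribution of the unpaired atoms.

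By Eq.~(\ref{eq:gs}), the outcome at a given $\nu$ depends only on $\Delta_0$ and $\mu$, which can be treated as fit parameters. They fix the equilibrium gap, which is $\Delta_0$ for $\mu>0$ and $\sqrt{\mu^2+\Delta_0^2}$ for $\mu<0$. Both parameters can be recovered at any speed. Indeed, the expansion leading to Eq.~(\ref{eq:slow}) also holds at fixed $\nu$ for large $\epsilon$, where its small parameter is $\nu/\epsilon^{3/2}$. It gives
\begin{equation}
n_\infty=\frac{\nu^2\Delta_0^2}{16\,\epsilon^5}\left[1+\frac{4\mu-\alpha_0^2}{\epsilon}+O(\epsilon^{-3/2})\right].
\end{equation}
This tail is weak, so in practice one would fit the whole distribution.

In the BCS regime the condensate fraction alone is enough. For $\Delta_0\ll\nu\ll f$, Eq.~(\ref{eq:weak}) can be inverted to
\begin{equation}
\frac{\Delta_{\rm gap}}{E_f}\approx\frac{\nu}{4j}\exp\left[-\frac{4(1-f)}{3\nu}\right],
\end{equation}
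where $j$ depends only logarithmically on the gap. A ramp that is slow on the scale $\hbar/E_f$ thus turns a very small gap into a condensate fraction of order one. A fast ramp would give a signal of order $\Delta_0^2\nu^{-1/3}$.

\section{Conclusions}
\label{sec:conc}

We have solved the BdG equations of a uniform Fermi superfluid for a linear ramp of $1/a$, from any initial state and at any speed. A single function $w_0$, obtained from an ordinary differential equation in the energy, gives the final momentum distribution~(\ref{eq:ninf}), the condensate fraction~(\ref{eq:f}) and the order parameter~(\ref{eq:det}). The two-body law for fast ramps and the Fermi distribution after a complete sweep are limits of these formulas. They also calibrate the final ramp in the protocols of Ref.~\cite{scott}, and show that the equilibrium gap can be extracted from that ramp alone.

The results are exact within mean-field theory, which omits collisions and non-condensed molecules~\cite{altman,maty}. These will modify the signal near unitarity, especially for slow ramps, so a gap inferred there is a mean-field estimate. We have not treated a trapping potential or a sinusoidal modulation, for which the pair of equations~(\ref{eq:pair}) is not available.

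\end{document}
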